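# Witten deformation and tame functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the differential $d_h=d+dh\wedge\cdot$ on forms and currents which grow at most like a power of a proper function $t$. Suppose that $h$ is within $O(\log t)$ of a function $h_0$ definable in some o-minimal structure. We prove that the cohomology is that of the pair $(M,\{h_0=-a\log t\})$ for large $a$, with no nondegeneracy assumption. In polynomially bounded structures, and hence for every real polynomial, this hypersurface can be replaced by a remote negative fiber of $h$. For general smooth $h$ we show that the cohomology is not a topological invariant of $(M,t,h)$. We also give a counterexample to the main theorem of Farber and Shustin, and compute the cohomology under the hypotheses of that theorem.

## §0. Introduction

The differential $d_h=e^{-h}\,d\,e^{h}$ was brought into Morse theory by E. Witten [W]. On the space of all smooth forms it has the same cohomology as $d$. This changes when the manifold is noncompact and a growth condition is imposed. A. Dimca and M. Saito [DS] showed that, for a complex polynomial $h$, the algebraic forms on $\mathbf C^n$ compute the reduced cohomology of a generic fiber of $h$, shifted by one degree.

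A. and M. Braverman [BB] conjectured a real analogue: for a real polynomial $h$, tempered currents on $\mathbf R^n$ should compute the cohomology of a remote fiber $h^{-1}(-c)$, $c\gg0$. They proved it for homogeneous $h$, and more generally under a condition on a flow. M. Farber and E. Shustin [FS] considered polynomially growing forms on manifolds with a cylindrical end. Their main theorem asserts the remote fiber formula for any $h$ admitting an auxiliary vector field, called a development, and they applied it to generic polynomials.

The closest later result is due to A. D'Agnolo and M. Kashiwara [DK], following [KS1]. It describes the tempered de Rham complex of $e^\varphi$, for meromorphic $\varphi$, by the sublevel sets of $\operatorname{Re}\varphi$. Real subanalytic weights are studied in [D] and [KS2]. These works take place in the subanalytic category. A. Shaviv [Sh] developed tempered distributions in polynomially bounded o-minimal structures, and showed that his theory does not extend to the other o-minimal structures. An $L^2$ version of the remote fiber formula, under conditions on $\nabla h$, is proved in [DY].

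In this paper we compute the cohomology for functions definable in *any* o-minimal structure (Theorem 1). No vector field and no condition on critical points is needed, and the level $-c$ has to be replaced by $-a\log t$. The conjecture of [BB] is a special case (Theorem 2). That case appears to be within reach of [DK] as well. The main new point is that subanalyticity and polynomial boundedness are unnecessary.

One would like a topological formula for all $h$ of polynomial growth. We prove that none exists. We also show that a development does not suffice for the remote fiber formula, so Theorem 1 of [FS] needs a correction (Theorem 4). Theorem 3 gives the cohomology of every function with a development, and a necessary and sufficient condition for the formula of [FS].

The difficulty in [BB] and [FS] is to bound the derivatives of a flow. We use continuous definable homotopies instead, whose derivatives we never estimate. We apply them only to small simplices, and the chains which they sweep out have uniformly bounded volume. This bound is classical, see [YC], and related bounds underlie the isoperimetric inequalities of [DH]. To return from cochains to forms we use the constructions of Weil [We] and Whitney [Wh]. The idea of integrating towards $h=-\infty$ comes from [BB] and [FS].

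## §1. Statement of the main results

**1.1. Polynomial growth.** Let $X\subset\mathbf R^m$ be a compact smooth $n$-dimensional submanifold without boundary, and let $M\subset X$ be open. Fix a function $t:M\to[e,\infty)$ such that $1/t$, extended by zero, is Lipschitz on $X$. Then $t$ is proper. Put $\rho=\log t\ge1$.

A smooth form $\omega$ on $M$ has *polynomial growth* if for every $j$ there is an estimate $|\nabla^j\omega|\le C_jt^{N_j}$. These forms make up a complex $\mathcal P\Omega^\bullet(M)$, and we write $\mathcal P(M)=\mathcal P\Omega^0(M)$. A current $u$ is *tempered* if, for some $C$ and $l$,
$$|u(\varphi)|\le C\sum_{j\le l}\sup\, t^l|\nabla^j\varphi|$$
for all test forms $\varphi$ on $M$. Tempered currents make up a complex $\mathcal S'\Omega^\bullet(M)$. For $h\in\mathcal P(M)$ the differential $d_h$ acts on both complexes.

Here are the basic examples.

1. $M=\mathbf R^n\subset S^n$ and $t=e+|x|$. We get the usual forms of polynomial growth and the usual tempered currents. The choice $t=e^{1+|x|}$ gives forms of exponential growth.
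2. $M=M_0\cup(\Gamma\times[t_0,\infty))$ has a cylindrical end, where $M_0$ is compact and $\Gamma=\partial M_0$. Add a boundary at infinity with normal coordinate $1/t$, and let $X$ be the double. We get the complex of [FS].
3. $M\subset X$ is any open set and $t=\max\{e,\ 1/\operatorname{dist}(x,X-M)\}$.

**1.2. The comparison maps.** Fix $h\in\mathcal P(M)$. Multiplication by $e^h$ identifies $(\mathcal P\Omega^\bullet(M),d_h)$ with $(\mathcal E,d)$, where $\mathcal E$ consists of the smooth forms satisfying
$$|\nabla^j\eta|\le C_j\,e^ht^{N_j},\qquad j=0,1,2,\dots \tag{1-1}$$
Let $V_a=\{h<-a\rho\}$. Denote by $\Omega_0$ the complex of all smooth forms which vanish on some $V_a$, and put $\mathcal E_0=\mathcal E\cap\Omega_0$. We have two inclusions
$$\mathcal E\longleftarrow\mathcal E_0\longrightarrow\Omega_0. \tag{1-2}$$

**1.3. Tame functions.** All o-minimal structures below expand the real field; see [vdD].

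**Definition.** A function $h\in\mathcal P(M)$ is *tame* if there is a continuous $h_0:M\to\mathbf R$ with $|h-h_0|\le C\rho$ such that $X$, $M$, $t$ and $h_0$ are definable in one o-minimal structure.

**Theorem 1.** *Let $h\in\mathcal P(M)$ be tame. Then both maps (1-2) are quasi-isomorphisms, and for all sufficiently large $a$ and all $k$*
$$H^k(\mathcal P\Omega^\bullet(M),d_h)\simeq H^k(\mathcal S'\Omega^\bullet(M),d_h)\simeq H^k(M,\{h_0=-a\log t\};\mathbf R). \tag{1-3}$$
*In particular these spaces are finite dimensional.*

For instance, on $\mathbf R^n$ the function $h$ may be any polynomial in $x$, $\log(1+|x|^2)$, $e^{-|x|^2}$ and real powers of $1+|x|^2$. With $h=0$, the theorem says that polynomially growing forms compute $H^*(M)$ for every definable open set, including sets with exponentially flat cusps.

The logarithm in (1-3) is needed. On $\mathbf R$ the functions $h=-(\log(2+x^2))^q$, $q>0$, all have a remote fiber consisting of two points. By (1-3) the cohomology is $\mathbf R$ in degree $0$ for $q\le1$, and $\mathbf R$ in degree $1$ for $q>1$.

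No larger class of structures is possible. Let $\mathcal R$ be any expansion of the real field. If $\mathcal R$ defines an open subset of the line with infinitely many components, then $H^0$ is infinite dimensional for this set and $h=0$. Otherwise, by [MS], the open sets definable in $\mathcal R$ generate an o-minimal structure. That structure contains all continuous $\mathcal R$-definable functions on such sets, so Theorem 1 applies to them.

**1.4. Remote fibers.** A structure is *polynomially bounded* if every definable function of one variable is $O(s^N)$ as $s\to\infty$, for some $N$.

**Theorem 2.** *Suppose that $X$, $M$, $t$ and $h\in\mathcal P(M)$ are definable in a polynomially bounded o-minimal structure. Then the spaces (1-3) are isomorphic to $H^k(M,h^{-1}(-c);\mathbf R)$ for all large $c$. In particular, for every $h\in\mathbf R[x_1,\dots,x_n]$,*
$$H^k(\mathcal P\Omega^\bullet(\mathbf R^n),d_h)\simeq H^k(\mathcal S'\Omega^\bullet(\mathbf R^n),d_h)\simeq\tilde H^{k-1}(h^{-1}(-c);\mathbf R).$$

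Here $\tilde H^{-1}(\emptyset)=\mathbf R$. Taking $h=-p$ gives the conjecture of [BB] for the polynomial $p$.

**1.5. Functions with a development.** Let $M$ have a cylindrical end, as in example 2. A development for $h$ is a vector field $Y$ with $Y(t)=1$ near infinity, subject to bounds on its derivatives and to inequalities for $Y(h)$; see [FS, 1.6]. By [FS, Theorem 2.5], replacing $\partial_t$ by $Y$ in the cylindrical structure does not change $\mathcal P\Omega^\bullet(M)$. (The variational equation of $Y$ has coefficients $O(1/t)$. This part of [FS] is not affected by our counterexample.)

We may therefore assume $Y=\partial_t$. The remaining conditions say that, for large $c$, we have $|h|<c$ on $M_0$, and on the cylinder
$$\partial_th\le h/t\ \text{ where }h\le-c,\qquad \partial_th\ge0\ \text{ where }h\ge c. \tag{1-4}$$

Let $\Gamma_-\subset\Gamma$ be the set of points $x$ for which $h(x,\cdot)$ takes the value $-c$. It does so at a unique time $T(x)$. The set $\Gamma_-$ is open, and $h^{-1}(-c)$ is the graph of $T$. Let $\mathcal T$ be the complex of smooth forms on $\Gamma_-$ each of whose derivatives is bounded by a constant times a power of $T$. Consider the cone
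$$\mathcal C^k=\Omega^k(M_0)\oplus\mathcal T^{k-1},\qquad d(\theta,\beta)=(d\theta,\ \theta|_{\Gamma_-}-d\beta).$$
The same cone with $\Omega^\bullet(\Gamma_-)$ in place of $\mathcal T$ computes $H^*(M_0,\Gamma_-)\simeq H^*(M,h^{-1}(-c))$.

**Theorem 3.** *If $h\in\mathcal P(M)$ satisfies (1-4), then $H^*(\mathcal P\Omega^\bullet(M),d_h)\simeq H^*(\mathcal C)$. The resulting map to $H^*(M,h^{-1}(-c);\mathbf R)$ is an isomorphism if and only if the inclusion $\mathcal T\to\Omega^\bullet(\Gamma_-)$ is a quasi-isomorphism.*

**1.6. General smooth functions.** In the next theorem $\mathbf R^n$ carries the function $t=e+|x|$.

**Theorem 4.** **A.** *There is $h\in\mathcal P(\mathbf R^2)$ which has the radial field as a development and satisfies*
$$H^2(\mathcal P\Omega^\bullet(\mathbf R^2),d_h)\ne0,\qquad H^2(\mathbf R^2,h^{-1}(-c);\mathbf R)=0\ \text{ for large }c.$$

**B.** *There are $h_1,h_2\in\mathcal P(\mathbf R^4)$ and a diffeomorphism $\Phi$ of $\mathbf R^4$ with $t\circ\Phi=t$ and $h_1\circ\Phi=h_2$, such that*
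$$H^2(\mathcal P\Omega^\bullet(\mathbf R^4),d_{h_1})=0,\qquad H^2(\mathcal P\Omega^\bullet(\mathbf R^4),d_{h_2})\ne0.$$

Part A contradicts [FS, Theorem 1]. The gap there is that the forms subtracted in its formulas (3-12) and (3-16) need not vanish on $\{h<-c\}$. The conclusion of [FS] about generic polynomials is nevertheless true, by Theorem 2.

Part B rules out any formula which depends only on the diffeomorphism type of $(M,t,h)$. We do not know whether such an example exists in dimension $2$ or $3$.

## §2. Forms, cochains and currents

In this section $h\in\mathcal P(M)$ is arbitrary.

**2.1. Small simplices.** Let $\pi$ be the nearest point retraction of a tubular neighborhood of $X$ onto $X$. Choose $\mu\ge1$ with $|dh|\le Ct^\mu$, and put
$$r=\varepsilon t^{-\mu},\qquad B(x)=\{y\in X:|y-x|\le5r(x)\}.$$
Since $1/t$ is Lipschitz, we can take $\varepsilon$ so small that $B(x)\subset M$ and, for $y\in B(x)$,
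$$\tfrac12\le r(y)/r(x)\le2,\qquad|\rho(y)-\rho(x)|\le1,\qquad|h(y)-h(x)|\le1. \tag{2-1}$$
In particular $B(x)\subset V_a$ whenever $x\in V_{2a+1}$ and $a\geq 0$.

Take a maximal family of disjoint balls with centers $p_i\in M$ and radii $r(p_i)/10$. The balls of radii $r(p_i)/2$ cover $M$, and those of radii $r(p_i)$ have bounded overlap. This gives a partition of unity $\{\chi_i\}$ with $\chi_i$ supported within distance $r(p_i)$ of $p_i$ and $|\nabla^j\chi_i|\le C_jr^{-j}$.

A *$k$-simplex* is a sequence $I=(i_0,\dots,i_k)$, with repetitions allowed, such that the supports of $\chi_{i_0},\dots,\chi_{i_k}$ have a common point. If $x$ is such a point, then $\pi$ maps the convex hull of $x,p_{i_0},\dots,p_{i_k}$ into $B(x)$. Define
$$\sigma_I(\lambda)=\pi\Big(\sum_j\lambda_jp_{i_j}\Big),\quad\lambda\in\Delta^k,\qquad\chi_I=\chi_{i_0}\,d\chi_{i_1}\wedge\dots\wedge d\chi_{i_k}.$$

A *cochain* is a real function of simplices, and $\delta$ is the usual coboundary. A cochain $u$ is *moderate* if $|u(I)|\le C\max_{\sigma_I}e^ht^N$ for some $C$ and $N$. It is *relative* if, for some $a$, it vanishes whenever $\sigma_I\subset V_a$. For a $k$-form $\eta$ and a $k$-cochain $u$ put
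$$(R\eta)(I)=\int_{\sigma_I}\eta,\qquad Wu=\sum_Iu(I)\chi_I.$$

**2.2. Lemma.** *(a) $R$ and $W$ are chain maps. $W$ takes moderate cochains to $\mathcal E$ and relative cochains to $\Omega_0$.*

*(b) There is an operator $L$ of degree $-1$ on smooth forms which preserves $\mathcal E$ and $\Omega_0$ and satisfies*
$$\eta=WR\eta-dL\eta-Ld\eta. \tag{2-2}$$

*Proof.* (a) Stokes' formula gives $Rd=\delta R$. The identities $\sum\chi_i=1$ and $\sum d\chi_i=0$ give $W\delta=dW$. The other claims follow from (2-1), the bounds on $\chi_i$ and the bounded overlap.

(b) Let $I$ be a $k$-simplex. For $x$ near the common support of its functions $\chi_{i_j}$ and $\lambda\in\Delta^{k+1}$, put
$$F_I(\lambda,x)=\pi\Big(\lambda_0x+\sum_j\lambda_{j+1}p_{i_j}\Big).$$
Let $A_I\eta$ be the integral of $F_I^*\eta$ along $\Delta^{k+1}$, with the differentials $d\lambda$ written first. Put $A_\emptyset\eta=\eta$. Stokes' formula along the fiber reads
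$$A_Id\eta+(-1)^k\,dA_I\eta=(R\eta)(I)-\sum_{j=0}^k(-1)^jA_{I_j}\eta. \tag{2-3}$$
Here $I_j$ is $I$ with $i_j$ omitted, and the term $(R\eta)(I)$ is present only if $\deg\eta=k$.

Summing over $k$-simplices, define
$$L_k\eta=\sum_I\chi_I\wedge A_I\eta,\qquad D_k\eta=\sum_Id\chi_I\wedge A_I\eta,\qquad D_{-1}\eta=\eta.$$
Multiply (2-3) by $\chi_I$ on the left and sum over $I$. The terms with $j\ge1$ disappear because $\sum d\chi_i=0$, and the term with $j=0$ gives $-D_{k-1}\eta$. Hence
$$dL_k\eta+L_kd\eta=D_k\eta-D_{k-1}\eta+\sum_I(R\eta)(I)\chi_I.$$
Since $D_n=0$, the operator $L=L_0+\dots+L_n$ satisfies (2-2).

The maps $F_I$ have uniformly bounded derivatives. So $|\nabla^jL\eta(x)|$ is bounded by a power of $t(x)$ times the $C^j$ norm of $\eta$ on $B(x)$. By (2-1), $L$ preserves $\mathcal E$ and $\Omega_0$. ∎

**2.3. Lemma.** *The inclusion $(\mathcal P\Omega^\bullet(M),d_h)\to(\mathcal S'\Omega^\bullet(M),d_h)$ is a homotopy equivalence.*

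*Proof.* We apply de Rham's regularization [R] at the scale $r$. The function $\tilde r=\sum r(p_i)\chi_i$ is comparable to $r$ and satisfies $|\nabla^j\tilde r|\le C_jr^{1-j}$. For $\xi$ in the unit ball of $\mathbf R^m$ put
$$f_\xi(x)=\pi(x+\varepsilon'\tilde r(x)\xi),$$
where $\varepsilon'>0$ is small and fixed.

Magnify $B(x)$ by the factor $1/r(x)$. In the magnified coordinates $f_\xi$ is $C^1$-close to the identity, its derivatives of each order are bounded, and $\xi\mapsto f_\xi(x)$ is a submersion, all uniformly in $x$. Thus $f_\xi$ is a diffeomorphism of $M$, and its inverse satisfies bounds of the same kind.

Let $\varphi(\xi)\,d\xi$ be a smooth probability measure with support inside the unit ball. Let $Z_{s,\xi}$ be the velocity field of the isotopy $s\mapsto f_{s\xi}$. Put
$$S\eta=\int f_\xi^*\eta\ \varphi(\xi)\,d\xi,\qquad A\eta=\int\!\!\int_0^1f_{s\xi}^*(\iota_{Z_{s,\xi}}\eta)\,ds\ \varphi(\xi)\,d\xi.$$
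Cartan's formula gives $S-1=dA+Ad$.

We have $e^{-h}f_\xi^*e^h=e^{h\circ f_\xi-h}f_\xi^*$. By (2-1), the function $e^{h\circ f_\xi-h}$ has polynomial growth, uniformly in $\xi$. Hence $e^{-h}Se^h$ and $e^{-h}Ae^h$ preserve both complexes.

By the submersion property, $e^{-h}Se^h$ has a smooth kernel supported in $\{y\in B(x)\}$, and each derivative of the kernel is bounded by a power of $t(x)$. So this operator maps tempered currents into $\mathcal P\Omega^\bullet(M)$. It is the required homotopy inverse. ∎

## §3. Proof of Theorem 1

Every o-minimal structure has an o-minimal expansion in which $\exp$ is definable [Sp]. We pass to such an expansion, so that $\rho$ is definable. The retraction $\pi$ is definable because $X$ is.

**3.1. Two facts about definable maps.** The first is Hardt's triviality theorem [vdD, Chapter 9, §1]. Let $f:Y\to\mathbf R$ be continuous and definable, and let $Y'\subset Y$ be definable. Then for large $c$ there is a definable homeomorphism
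$$f^{-1}[c,\infty)\simeq f^{-1}(c)\times[c,\infty)$$
which turns $f$ into the second projection and the part of $Y'$ over $[c,\infty)$ into a product. The same holds over $(-\infty,-c]$.

The second concerns a continuous definable map $f:\Delta^k\to M$. Such a map is $C^1$ outside a set of lower dimension. The integrals $\int f^*\eta$ of smooth forms converge absolutely and satisfy Stokes' formula [H]. By subdivision the same is true for maps of prisms.

**3.2. Lemma.** *Let $P$ be a $k$-dimensional simplex or prism, and let $f_y:P\to M$ be a definable family of continuous maps. There is a constant $C$ such that, for all $y$ and all $k$-forms $\eta$,*
$$\Big|\int_Pf_y^*\eta\Big|\le C\max_{f_y(P)}|\eta|.$$

*Proof.* Write $\eta=\sum\eta_J\,dx_J$ in the coordinates of $\mathbf R^m$, with $|\eta_J|\le|\eta|$. It suffices to bound $\int|\det D(\mathrm{pr}_J\circ f_y)|$, where $\mathrm{pr}_J:\mathbf R^m\to\mathbf R^k$ is a coordinate projection.

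By the area formula, this is the integral over $\mathbf R^k$ of the number of regular preimages under $\mathrm{pr}_J\circ f_y$. Each regular preimage is an isolated point of a fiber. The fibers form a definable family, so the number of their components is bounded. The integrand is therefore bounded, and it vanishes outside the compact set $\mathrm{pr}_J(X)$. ∎

**3.3. Prisms.** Let $G:Y\times[0,s]\to M$ be continuous and definable, with $Y\subset M$ and $G_0(x)=x$. For $\sigma_I\subset Y$, let $(P_s\eta)(I)$ be the integral of $\eta$ over the prism
$$(\tau,\lambda)\mapsto G(\sigma_I(\lambda),\tau),\qquad0\le\tau\le s.$$
Stokes' formula gives
$$(\delta P_s\eta)(I)+(P_sd\eta)(I)=\int_{G_s\sigma_I}\eta-(R\eta)(I). \tag{3-1}$$
The simplices $\sigma_I$ of a given dimension belong to one definable family, with the vertices as parameters. The same is then true of their prisms and of their images under $G_s$. So Lemma 3.2 applies to them with a constant independent of $I$.

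In the next two lemmas we put
$$w=h_0+N\rho.$$
Since $|h-h_0|\le C\rho$ and $\rho\ge1$, we have the following.

- Given $a$, the set $\{w\le0\}$ lies in $V_a$ for all large $N$.
- Given $N$ and $c$, the set $\{w\le-c\}$ contains $V_{a'}$ for all large $a'$.
- Given a form in $\mathcal E$, it is $O(e^w)$ for all large $N$.
- A cochain bounded by $C\max_{\sigma_I}e^w$ is moderate.

**3.4. Lemma.** *The complex $\mathcal E/\mathcal E_0$ is acyclic.*

*Proof.* Let $\eta\in\mathcal E$ and $d\eta\in\Omega_0$. Choose $N$ so that $|\eta|\le Ce^w$, and so that $d\eta=0$ on $\{w\le0\}$. Apply Hardt's theorem to $w$. For some $c>0$ and $A=\{w\le-c\}$, it gives a continuous definable map
$$G:A\times[0,\infty)\to A,\qquad G(x,0)=x,\qquad w(G(x,s))=w(x)-s.$$

Let $\sigma_I\subset A$, and cut the infinite prism over $\sigma_I$ into the pieces $j\le\tau\le j+1$. All these pieces belong to one definable family, with $j$ as an additional parameter. By Lemma 3.2, the integral of $\eta$ over the $j$-th piece is at most $Ce^{-j}\max_{\sigma_I}e^w$. Hence the limit
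$$b(I)=-\lim_{j\to\infty}(P_j\eta)(I)$$
exists and is at most $C'\max_{\sigma_I}e^w$ in absolute value. Put $b(I)=0$ if $\sigma_I\not\subset A$. Then $b$ is moderate. (If $\deg\eta=0$, take $b=0$.)

Lemma 3.2 also shows that $\int_{G_j\sigma_I}\eta\to0$. Since $d\eta=0$ on $A$, formula (3-1) gives $\delta b(I)=R\eta(I)$ for $\sigma_I\subset A$. Thus $R\eta-\delta b$ is a relative cochain. By Lemma 2.2, the form $\beta=Wb-L\eta$ lies in $\mathcal E$, and
$$\eta-d\beta=W(R\eta-\delta b)-Ld\eta\in\Omega_0.$$
The left side lies in $\mathcal E$, hence in $\mathcal E_0$. ∎

**3.5. Lemma.** *The complex $\Omega_0/\mathcal E_0$ is acyclic.*

*Proof.* Let $\theta\in\Omega_0$ and $d\theta\in\mathcal E$. Choose $N$ so that $|d\theta|\le Ce^w$, and so that $\theta$ and $d\theta$ vanish on $A=\{w\le0\}$.

Apply Hardt's theorem to $w$. For some $c>0$ it gives a definable deformation retraction of $M$ onto $Y=\{w\le c\}$ along which $w$ does not increase. Next apply the theorem to the proper function $t|_Y$ and the subset $A$. It gives a definable deformation of $Y$ within itself into a compact set, which keeps $A$ inside $A$. Performing one after the other, we get a continuous definable $G:M\times[0,1]\to M$ such that $G_0=\mathrm{id}$, the set $G_1(M)$ lies in a compact subset of $M$, and
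$$G_s(A)\subset A,\qquad w(G_s(x))\le\max\{w(x),c\}. \tag{3-2}$$

Consider the cochains
$$u=P_1\theta,\qquad v=P_1d\theta,\qquad z(I)=\int_{G_1\sigma_I}\theta.$$
All three vanish when $\sigma_I\subset A$, so they are relative.

If $\sigma_I\not\subset A$, then $\max_{\sigma_I}w>0$. Lemma 3.2 and (3-2) give
$$|v(I)|\le Ce^c\max_{\sigma_I}e^w.$$
Since $\theta$ is bounded on $G_1(M)$, Lemma 3.2 also gives $|z(I)|\le C\le C\max_{\sigma_I}e^w$. So $v$ and $z$ are moderate.

By (3-1), $R\theta=z-v-\delta u$. Substituting this into (2-2) we obtain
$$\theta+d(Wu+L\theta)=Wz-Wv-Ld\theta.$$
By Lemma 2.2, the right side lies in $\mathcal E_0$, and $Wu+L\theta$ lies in $\Omega_0$. ∎

**3.6. End of the proof.** By Lemmas 3.4 and 3.5, both maps (1-2) are quasi-isomorphisms. The closure of $V_{a+1}$ in $M$ lies in $V_a$, so a cut-off function shows that $\Omega^\bullet(M)/\Omega_0=\varinjlim_a\Omega^\bullet(V_a)$. By de Rham's theorem,
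$$H^k(\Omega_0)\simeq\varinjlim_aH^k(M,V_a).$$

The families $V_a$ and $V_a^0=\{h_0<-a\rho\}$ are cofinal in each other, so we may replace $V_a$ by $V_a^0$ in this limit. Apply Hardt's theorem to $h_0/\rho$. For large $a<a'$, the inclusions of $V^0_{a'}$ and of $\{h_0=-a'\rho\}$ into $V^0_a$ are homotopy equivalences. Together with Lemma 2.3 this proves (1-3). The spaces are finite dimensional by the definable triangulation theorem. ∎

## §4. Proof of Theorem 2

Take $h_0=h$. Apply Hardt's theorem to $h$ in the given polynomially bounded structure. For large $c$, the set $A=\{h\le-c\}$ is homotopy equivalent to its subset $h^{-1}(-c)$, and there is a continuous definable $G:A\times[0,\infty)\to A$ with $G_0=\mathrm{id}$ and $h\circ G_s=h-s$. By 3.6 it suffices to show that $V_a\subset A$ induces an isomorphism in homology for large $a\ge c$.

The maximum of $t(G_s(x))$ over the compact set $\{x\in A,\ t(x)\le q,\ 0\le s\le q\}$ is a definable function of $q$. It is therefore bounded by a power of $q$, and for some $\nu\ge1$
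$$\rho(G_s(x))\le\nu\big(\rho(x)+\log(1+s)\big).$$
Consequently
$$(h+a\rho)(G_s(x))\le h(x)+a\nu\rho(x)+\big[a\nu\log(1+s)-s\big].$$
The bracket tends to $-\infty$ and is bounded above by some $b\ge0$. We obtain two conclusions:

1. every compact subset of $A$ is carried into $V_a$ by $G_s$ for large $s$;
2. $G_s(V_{a'})\subset V_a$ for all $s\geq0$, where $a'=a\nu+b$.

By 1, the map $H_*(V_a)\to H_*(A)$ is onto. Now let $z$ be a cycle in $V_a$ which bounds in $A$. By 3.6 we may assume that $z$ lies in $V_{a'}$. By 2, it is homologous in $V_a$ to $G_sz$. By 1, applied to a chain in $A$ bounded by $z$, the cycle $G_sz$ bounds in $V_a$ for large $s$. So the map is also injective.

For a polynomial on $\mathbf R^n\subset S^n$ all the data are semialgebraic, and $H^k(\mathbf R^n,F)\simeq\tilde H^{k-1}(F)$ for $F=h^{-1}(-c)$. ∎

## §5. Proof of Theorem 3

We measure derivatives on the cylinder in the product metric; this does not change $\mathcal E$. Put $T=\infty$ outside $\Gamma_-$. From (1-4) we get
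$$h(x,\tau)\le h(x,t)+2c\qquad\text{for }t_0\le\tau\le t\le T(x), \tag{5-1}$$
$$h(x,\tau)\le h(x,t)-c\,(\tau-t)/t\qquad\text{for }T(x)\le t\le\tau. \tag{5-2}$$
Indeed, in (5-1) either $h(x,\tau)\le c$ and $h(x,t)\ge-c$, or $h(x,\cdot)$ is nondecreasing from $\tau$ on. Inequality (5-2) holds because $h/t$ is nonincreasing after the time $T(x)$. It implies
$$\int_t^\infty e^{h(x,\tau)}\tau^N\,d\tau\le C_Ne^{h(x,t)}t^{N+1}\qquad\text{for }t\ge T(x). \tag{5-3}$$

On the graph of $T$ we have $\partial_th\le-c/T$. By implicit differentiation, $T$ is smooth and its derivatives are bounded by powers of $T$. Also $T\to\infty$ at the frontier of $\Gamma_-$, and $T>t_0+\epsilon$ for some $\epsilon>0$.

For $\eta\in\mathcal E$ define a form on $\Gamma_-$ by
$$J\eta=\int_{t_0}^\infty\iota_{\partial_t}\eta\,dt.$$
By (1-1), (5-1) and (5-3), we have $J\eta\in\mathcal T$. Cartan's formula gives $dJ\eta+Jd\eta=-\eta|_{\Gamma_-}$, where $\Gamma_-$ is regarded as a subset of $\partial M_0$. Hence
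$$\alpha:\mathcal E\to\mathcal C,\qquad\alpha(\eta)=(\eta|_{M_0},-J\eta)$$
is a chain map.

*The map $\alpha$ is onto.* Every form on $M_0$ extends to a compactly supported form on $M$. So it suffices to realize the pairs $(0,\beta)$. Choose $\kappa\in C_c^\infty(-\epsilon,0)$ with integral $1$, and put
$$\eta=-\kappa(t-T(x))\,dt\wedge\beta,$$
extended by zero. This form is smooth because $T\to\infty$ at the frontier of $\Gamma_-$. On its support $h\ge-c$ and $t$ is comparable to $T$. Therefore $\eta\in\mathcal E$, and $\alpha(\eta)=(0,\beta)$.

*The kernel of $\alpha$ is acyclic.* For $\eta\in\ker\alpha$ put
$$Q\eta=\int_{t_0}^t\iota_{\partial_t}\eta\,d\tau$$
on the cylinder, and $Q\eta=0$ on $M_0$. This form is smooth because $\eta$ vanishes on $M_0$, and $dQ\eta+Qd\eta=\eta$.

Where $t\le T(x)$, the estimates (1-1) for $Q\eta$ follow from (5-1). Where $t>T(x)$, the condition $J\eta=0$ gives $Q\eta=-\int_t^\infty\iota_{\partial_t}\eta\,d\tau$, and the estimates follow from (5-3). So $Q\eta\in\mathcal E$. Since $\iota_{\partial_t}Q\eta=0$, we have $Q\eta\in\ker\alpha$.

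Thus $\alpha$ is a quasi-isomorphism. The last assertion of the theorem follows from the five lemma, applied to the exact sequences of the two cones. ∎

## §6. Proof of Theorem 4

**6.1. Case A.** Use polar coordinates $(r,\theta)$. Let $g\ge0$ be a smooth function on the circle which vanishes only at $\theta=0$ and satisfies
$$g(\theta)=e^{-1/\theta}\sin^2(1/\theta)+e^{-1/\theta^2}\qquad\text{for small }\theta>0.$$
Let $h$ be smooth and equal to $-rg(\theta)$ for $r\ge1$. Then $h\in\mathcal P(\mathbf R^2)$, and $\partial_r$ is a development, as in the example of [FS, 1.6]. For large $c$ the fiber $h^{-1}(-c)$ is the curve $r=c/g(\theta)$, $0<\theta<2\pi$. It is contractible, so $H^2(\mathbf R^2,h^{-1}(-c))=0$.

Suppose that the area form is $d_h$-exact, that is,
$$e^h\,r\,dr\wedge d\theta=d(e^h\beta),\qquad|\beta|\le C(1+r)^N.$$
Put $\theta_j=(\pi j+\pi/2)^{-1}$, and integrate over the sector $r\ge1$, $\theta_j\le\theta\le\theta_{j-1}$, for large $j$. On this sector $e^h$ decays exponentially, so Stokes' formula applies. On both boundary rays $g\ge e^{-4j}$. Hence the boundary integral is $O(e^{4(N+1)j})$.

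On the other hand, $g\le2e^{-2j^2}$ when $|1/\theta-\pi j|\le e^{-j^2}$. These values of $\theta$ fill an interval of length at least $C^{-1}j^{-2}e^{-j^2}$ inside the sector. For $g\le1$ we have $\int_1^\infty e^{-rg}r\,dr\ge C^{-1}g^{-2}$. So the integral over the sector is at least a positive constant times $j^{-2}e^{3j^2}$. This is a contradiction for large $j$. ∎

**6.2. Case B.** Let $Z=\{p\le0\}\subset S^3$ be an unknotted handlebody of genus two, where $p$ is a polynomial with regular value $0$. Sliding either handle over the other is realized by an isotopy of $S^3$ which returns $Z$ to itself (see [G]). The two slides act on $H_1(Z)$ by elementary matrices. Composing them, we get a diffeomorphism $\phi$ of $S^3$, isotopic to the identity, which preserves $Z$ and acts on $H_1(Z)$ by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. In particular, $\phi^*$ has an eigenvalue $\lambda>1$ on $H^1(Z;\mathbf R)$.

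Take $\epsilon>0$ so small that $p$ has no critical values in $[-3\epsilon,3\epsilon]$. By the uniqueness of tubular neighborhoods, we may assume that $\phi$ preserves $\{|p|\le3\epsilon\}$ and that $p\circ\phi=p$ there.

Let $\psi:\mathbf R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\epsilon,\infty)$. Let $\kappa:[0,\infty)\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. Both can be chosen definable in the real exponential field. The function $g=\psi\circ p$ satisfies $g\circ\phi=g$.

Choose a smooth family of diffeomorphisms $\phi_r$, $r\ge0$, with $\phi_r=\mathrm{id}$ near $r=0$ and $\phi_{r+1}=\phi\circ\phi_r$. In polar coordinates $(\xi,r)\in S^3\times(0,\infty)$ on $\mathbf R^4$, put
$$\Phi(\xi,r)=(\phi_r(\xi),r),\qquad h_1=\kappa(r)\,r^2g(\xi),\qquad h_2=h_1\circ\Phi.$$
The function $g\circ\phi_r$ is periodic in $r$, so both $h_1$ and $h_2$ have polynomial growth. Since $h_1$ is tame and nonnegative, Theorem 1 gives
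$$H^2(\mathcal P\Omega^\bullet(\mathbf R^4),d_{h_1})\simeq H^2(\mathbf R^4)=0.$$

Now let $\mathcal E$ be the complex (1-1) for $h_2$. Let $\gamma$ be a closed $1$-form on $\{p<3\epsilon\}$ whose class is an eigenvector for $\lambda$. Let $\zeta(p)$ be a cut-off function equal to $1$ for $p\le\epsilon$ and to $0$ for $p\ge2\epsilon$. Put
$$\beta=\kappa(r)\,\Phi^*(\zeta(p)\gamma).$$

On the part of the support of $d\beta$ where $r\ge1$, we have $h_2=r^2$. By the chain rule, the derivatives of any fixed order of the iterates $\phi^l$ grow at most exponentially in $l$. So each derivative of $d\beta$ grows at most exponentially in $r$, and is $O(e^{r^2})$. Therefore $d\beta$ is a closed form in $\mathcal E$.

Suppose that $d\beta=d\beta'$ with $\beta'\in\mathcal E$. Then $\beta-\beta'$ is exact on $\mathbf R^4$. Choose a loop $\ell\subset Z$ with $\int_\ell\gamma\ne0$, and let $\ell_j=\ell\times\{j\}$ for integers $j\ge1$. Then
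$$\int_{\ell_j}\beta'=\int_{\ell_j}\beta=\int_{\phi^j(\ell)}\gamma=\lambda^j\int_\ell\gamma.$$
But $h_2=0$ on $\ell_j$, so by (1-1) the left side grows at most polynomially in $j$. This contradiction shows that $H^2(\mathcal E)\ne0$. ∎

## References

[BB] A. Braverman, M. Braverman, *Tempered currents and the cohomology of the remote fiber of a real polynomial map*, arXiv:alg-geom/9704001.

[D] A. D'Agnolo, *On the Laplace transform for tempered holomorphic functions*, arXiv:1207.5278.

[DH] T. De Pauw, R. Hardt, *Linear isoperimetric inequality for normal and integral currents in compact subanalytic sets*, J. Singul. 24 (2022).

[DK] A. D'Agnolo, M. Kashiwara, *Riemann–Hilbert correspondence for holonomic D-modules*, Publ. Math. IHÉS 123 (2016), 69–197.

[DS] A. Dimca, M. Saito, *On the cohomology of a general fiber of a polynomial map*, Compositio Math. 85 (1993), 299–309.

[DY] X. Dai, J. Yan, *Witten deformation for noncompact manifolds with bounded geometry*, arXiv:2005.04607.

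[FS] M. Farber, E. Shustin, *Witten deformation and polynomial differential forms*, arXiv:math/9803136. All citations refer to the arXiv text.

[G] L. Goeritz, *Die Abbildungen der Brezelfläche und der Vollbrezel vom Geschlecht 2*, Abh. Math. Sem. Univ. Hamburg 9 (1933), 244–259.

[H] A. Huber, *The period isomorphism in tame geometry*, arXiv:2204.01402.

[KS1] M. Kashiwara, P. Schapira, *Microlocal study of ind-sheaves I: micro-support and regularity*, arXiv:math/0108065.

[KS2] M. Kashiwara, P. Schapira, *Irregular holonomic kernels and Laplace transform*, arXiv:1402.3642.

[MS] C. Miller, P. Speissegger, *Expansions of the real line by open sets: o-minimality and open cores*, Fund. Math. 162 (1999), 193–208.

[R] G. de Rham, *Variétés différentiables*, Hermann, 1955.

[Sh] A. Shaviv, *Tempered distributions and Schwartz functions on definable manifolds*, arXiv:1802.01094.

[Sp] P. Speissegger, *The Pfaffian closure of an o-minimal structure*, J. Reine Angew. Math. 508 (1999), 189–211.

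[vdD] L. van den Dries, *Tame topology and o-minimal structures*, Cambridge University Press, 1998.

[W] E. Witten, *Supersymmetry and Morse theory*, J. Differential Geom. 17 (1982), 661–692.

[We] A. Weil, *Sur les théorèmes de de Rham*, Comment. Math. Helv. 26 (1952), 119–145.

[Wh] H. Whitney, *Geometric integration theory*, Princeton University Press, 1957.

[YC] Y. Yomdin, G. Comte, *Tame geometry with application in smooth analysis*, Lecture Notes in Math. 1834, Springer, 2004.
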